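\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HL}{\mathsf{H}}
\newcommand{\SLC}{\mathcal{F}_{\mathsf{SLC}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\iid}{\overset{\mathrm{iid}}{\sim}}
\newcommand{\define}{\overset{\mathrm{def}}{=}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
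\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\begin{document}
\title{Instance-Optimal Adaptive Location Estimation in Every Dimension\\ via the Score of Tukey's Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the real line, the center of an unknown symmetric log-concave density can be estimated as accurately, up to constants, as if the density were known. We determine what can be achieved in $\bbR^d$, for each density and in each direction.

The answer is given by one matrix. If $D$ is the half-space depth of the noise density $f$, put
\[
I_f(p)=\int_{\{D\geq p\}}(\nabla\log D)(\nabla\log D)^\top f,\qquad p=\frac{\log(1/\delta)}{n}.
\]
We construct a single estimator that satisfies $(\widehat\mu-\mu)^\top I_f(p)(\widehat\mu-\mu)\leq C_d\,p$ with probability $1-\delta$ for every centrally symmetric log-concave $f$. There are no smoothness assumptions and no extra logarithmic factors, and for fixed $d$ the estimator solves a linear program of polynomial size. A matching local minimax lower bound holds at every $f$, for every linear functional of $\mu$ and every confidence level. The result also identifies what adaptation costs: it loses the Hellinger information carried by the points of depth below $p$. For the uniform distribution on a convex body, for example, $\ip{a}{\mu}$ can be estimated at the oracle rate $1/n$, in the local minimax sense, if and only if $a$ lies in the span of the facet normals. The same matrix governs the two-sample shift problem, where no symmetry is needed.
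\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We wish to estimate $\mu\in\bbR^d$ from observations
\[
X_i\iid f_\mu\define f(\cdot-\mu),\qquad i=1,\dots,n,
\]
where the noise density is an unknown member of
\[
\SLC\define\big\{f\text{ a probability density on }\bbR^d:\ f(x)=f(-x),\ \log f\text{ is concave}\big\}.
\]
We fix a failure probability $\delta\in(0,1/3]$ and write $p=\log(1/\delta)/n$.

Even when $f$ is known, Le Cam's two-point argument shows that a shift $v$ with $\HL^2(f_0,f_v)\ll p$ cannot be resolved. The resulting rate ranges from $\sqrt p$ for Gaussian noise to $p$ for uniform noise. For $d=1$, Wang and Gao \cite{WG26} proved that one estimator attains this rate for all $f\in\SLC$ at once. This removed the logarithmic factors from a theorem of Compton and Valiant \cite{CV25}, who had also proposed a study of higher dimensions.

A density on the line has two tails, and order statistics describe both. A density on $\bbR^d$ has a tail in every direction. The number of essentially different tails of mass $p$ can be a power of $n$, and each is seen through a handful of observations. Working coordinate by coordinate wastes information. For a square in generic position, the coordinate marginals vanish linearly at their endpoints and yield the rate $(n\log n)^{-1/2}$, although $1/n$ is achievable. Moreover, as we shall see, the two-point rate is no longer attainable in general, so the benchmark itself has to be found. We therefore ask:
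\begin{quote}\itshape
For a given density $f$ on $\bbR^d$, how accurately can each linear functional of $\mu$ be estimated when $f$ is unknown, and does one estimator reach this accuracy for all $f$?
\end{quote}

Let $P$ be the law with density $f$. Tukey's depth \cite{Tuk75} and its level sets, the floating bodies, are
\[
D(x)\define\min\{P(H):\ H\ni x\text{ a closed half-space}\},\qquad K_q\define\{D\geq q\}.
\]
The function $D$ is log-concave, so $\nabla\log D$ exists almost everywhere on $K_q$. We define the \emph{depth information matrix} and the associated rate in a direction $a\in\bbR^d$ by
\begin{equation}\label{eq:info}
I_f(p)\define\int_{K_p}(\nabla\log D)(\nabla\log D)^\top f\dif x,\qquad
\Delta_f(p;a)\define\sqrt{p\;a^\top I_f(p)^{-1}a}.
\end{equation}
Compared with Fisher's formula, the score of the density is replaced by the score of the depth, and the points of depth below $p$ are discarded.

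We measure optimality against an oracle that knows the shape of the noise on $K_p$. Every other point lies in a half-space that is expected to hold fewer than $\log(1/\delta)$ observations. Formally, let
\[
\cN_p(f)\define\Big\{g=\frac{hf}{\int hf}:\ h\text{ is even and log-concave},\ 0\leq h\leq1,\ h=1\text{ on }K_p\Big\}\subseteq\SLC,
\]
and let $\cT_p(f)\subseteq\cN_p(f)$ consist of the \emph{truncations} of $f$, for which $h$ is the indicator of a convex set. When $d=1$, all these densities are within total variation distance $O(p)$ of $f$. For a class $\cG$ of densities, the minimax error in direction $a$ is
\[
\cR(\cG;a)\define\inf\Big\{r:\ \text{some estimator }\widehat\theta\text{ has }\inf_{g\in\cG,\,\mu\in\bbR^d}\Prob_{X_{1:n}\iid g_\mu}\big(\abs{\widehat\theta-\ip a\mu}\leq r\big)\geq1-\delta\Big\}.
\]

\begin{Theorem}\label{thm:main}
For each $d\geq1$ there are constants $c,C,C'>0$, depending only on $d$, such that the following hold for all $\delta\in(0,1/3]$ and $n\geq C'\log(1/\delta)$, with $p=\log(1/\delta)/n$.
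\begin{enumerate}[label=(\roman*)]
\item There is an estimator $\widehat\mu_\delta$, not depending on $f$, such that for every $f\in\SLC$ and $\mu\in\bbR^d$,
\[
\Prob_{X_{1:n}\iid f_\mu}\Big((\widehat\mu_\delta-\mu)^\top I_f(p)\,(\widehat\mu_\delta-\mu)\leq Cp\Big)\geq1-\delta.
\]
\item For every $f\in\SLC$ and $a\in\bbR^d$,
\[
c\,\Delta_f(p;a)\leq\cR(\cN_p(f);a)\leq C\,\Delta_f(p;a),
\]
and the upper bound is attained by $\ip a{\widehat\mu_\delta}$.
\item Truncations alone force the lower bound: $\cR(\cT_p(f);a)\geq c_\delta\,\Delta_f(p;a)$ for every $f\in\SLC$ and $a\in\bbR^d$, where $c_\delta>0$ depends only on $d$ and $\delta$.
\end{enumerate}
\end{Theorem}

For a unit vector $a$ and $p\to0$, the rate $\Delta_f(p;a)$ has the following orders (Appendix~\ref{app:examples}):
\begin{itemize}
\item $\sqrt p$ if $f$ has finite Fisher information, in which case $I_f(p)$ increases to a matrix comparable to the Fisher information matrix;
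\item $p$ if $f$ is uniform on a polytope;
\item $p^{(d+3)/(2d+2+4\alpha)}$ if $f\propto(1-\abs x^2)_+^\alpha$ with $0\leq\alpha<1$, and $\sqrt{p/\log(1/p)}$ if $\alpha=1$;
\item for the uniform law on the planar $\ell_r$ ball, $p^{5/6}$ if $2\leq r<5$, $p^{5/6}/\sqrt{\log(1/p)}$ if $r=5$, and $p^{r/(r+1)}$ if $r>5$.
\end{itemize}

Our contributions are the following.

\paragraph{One matrix for every density and direction.} Theorem~\ref{thm:main} is a finite-sample information bound together with an estimator that attains it up to constants. It treats regular densities, hard boundaries and all intermediate cases by one formula. For $d=1$, the rate in \eqref{eq:info} is comparable to the dyadic quantile-gap functional of \cite{WG26}, and we recover the log-concave case of their theorem. Section~\ref{sec:two-sample} removes the symmetry assumption in the two-sample model.

\paragraph{What adaptation loses.} We show that $\HL^2(f_0,f_v)$ and $v^\top I_f(p)v$ are, for small shifts, integrals of the same local quantity. The first integral runs over all of $\bbR^d$ and the second over $K_p$. On the line, the complement of $K_p$ has mass $2p$, which explains why adaptation is free there. In higher dimensions it can carry almost all of the information. For uniform distributions on convex bodies we determine exactly which functionals keep the oracle rate (Corollary~\ref{cor:facets}).

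\paragraph{A learned convex loss that tolerates local failures.} Our estimator minimizes a sum of hinge losses, one for each dyadic depth level, built from directional quasi-ranges of a hold-out sample. At the outermost levels many of these statistics are inaccurate, and a union bound over directions would cost a factor $\log n$. The loss is designed so that the damage from an inaccurate direction is confined to a set of small mass and has bounded moments.

\medskip
The results concern fixed dimension: our constants grow quickly with $d$ and are not optimized. Optimality is meant in the local minimax sense, which does not prevent an estimator tuned to one density from doing better at that density. We do not treat the monotone-hazard-rate class that \cite{WG26} also covers on the line.

\subsection{Notation}
The constants $c,C$ and those implicit in $\lesssim,\gtrsim,\asymp$ depend only on $d$ and on any subscripts. Matrices are compared in the positive semidefinite order. We write $\abs\cdot$ for the Euclidean norm of a vector and the volume of a set, and $\HL^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$. Half-spaces are closed, and log-concave functions are taken upper semicontinuous. The interior of $\{f>0\}$ is $\Omega$. For a unit vector $u$ and $q\in(0,1)$, the upper quantile $Q_u(q)$ is defined by $P(H(u,q))=q$, where
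\[
H(u,q)\define\{x:\ip ux\geq Q_u(q)\}.
\]
For $q\leq1/4$, the directional quantile gap is $\ell_u(q)\define Q_u(q)-Q_u(2q)$. A half-space that attains the minimum in the definition of $D(x)$ is called \emph{minimal} at $x$.

\subsection{Related Work}

\paragraph{Adaptive location estimation.} The asymptotic theory under finite Fisher information goes back to \cite{Ste56,Sto75,Bic82}. Log-concave versions of the one-sample and two-sample problems on the line appear in \cite{Lah21,SDL23}. Finite-sample guarantees for unknown univariate symmetric noise were obtained in \cite{GLP23a,KXZ24,CV25}, and \cite{CS26} treats linear regression with univariate noise. The closest work is \cite{WG26}, from which we take the dyadic quantile gaps, their regularity (Lemma~\ref{lem:gaps}), and their estimation on held-out data. In $\bbR^d$, \cite{GLP23b} bounds the error by a Gaussian-smoothed Fisher information when $f$ is known. Learning a convex loss from the data is the theme of \cite{FKXS26}, which studies asymptotic efficiency for univariate noise.

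\paragraph{Depth, floating bodies and Macbeath regions.} Our geometric lemmas belong to the method of Macbeath regions and cap coverings \cite{Mac52,ELR70,BL88}; see \cite{NSW19} for the link with depth. Pafis \cite{Paf26} recently extended cap coverings to log-concave measures, and his containment theorem is closely related to Lemma~\ref{lem:caps}(d). The exponential tilting in the proof of Lemma~\ref{lem:cells}(c) is the same calculation as in the upper half of Theorem~1.3 of Giannopoulos and Pafis \cite{GP26}. We give direct proofs of the forms we need. These papers do not consider location estimation.

\paragraph{Lower bounds by random perturbation.} Removing caps at random is a standard device in support estimation \cite{KT93}, and the exponent we find for the uniform ball also occurs in the estimation of the volume of a convex set \cite{Gay97,BR16}. A mixture of randomized shapes is used in \cite{CV25} to rule out the two-point rate for unimodal densities on the line. Part (iii) of Theorem~\ref{thm:main} requires a prior that works around an arbitrary log-concave density, whose caps may overlap and have very different shapes.

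\section{Depth-Based Characterization of the Available Information}\label{sec:geometry}

In this section $f$ is any log-concave density on $\bbR^d$, symmetric or not. We introduce a local norm and express both the depth information and the Hellinger distance through it. The proofs are in Appendices~\ref{app:geometry} and~\ref{app:other}.

\subsection{Quantifying Information with a Local Norm}

For $x\in\Omega$, let
\[
B(x)\define\big\{v:\ f(x+v)\geq f(x)/e\ \text{ and }\ f(x-v)\geq f(x)/e\big\}.
\]
This is a symmetric convex body. Let $\norm\cdot_x$ be the norm with unit ball $B(x)$, and call $M(x)\define x+B(x)/6$ the \emph{cell} at $x$. For a uniform density, $x+B(x)$ is the classical Macbeath region. Put
\[
A_p(v)\define\int_{K_p}\norm v_x^2\,f(x)\dif x.
\]

\begin{Proposition}\label{prop:info}
There is $p_0=p_0(d)>0$ such that, for all $p\leq p_0$ and $v\in\bbR^d$:
\begin{enumerate}[label=(\alph*)]
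\item $A_{p/2}(v)\lesssim A_p(v)$, and $D(x)\norm v_x^2\lesssim A_p(v)$ for every $x\in K_p$;
\item $v^\top I_f(p)v\asymp A_p(v)$; in particular, $I_f(p)$ is finite and positive definite;
\item $I_g(p)\asymp I_f(p)$ whenever $g\propto hf$ with $h$ log-concave, $0\leq h\leq1$ and $h=1$ on $K_p$.
\end{enumerate}
\end{Proposition}

We call the first inequality in (a) \emph{doubling}. It shows that changing $p$ by a constant factor changes $A_p$ and $I_f(p)$ by at most a constant factor. The proposition rests on four lemmas, which also drive the statistical arguments.

\begin{Lemma}[Quantile gaps]\label{lem:gaps}
For $0<q\leq q'\leq1/4$ we have $\ell_u(q)\leq\ell_u(q')\leq2(q'/q)\ell_u(q)$. If $0<\alpha<\beta$ and $\beta q\leq1/2$, then $Q_u(\alpha q)-Q_u(\beta q)\asymp_{\alpha,\beta}\ell_u(q)$.
\end{Lemma}

\begin{Lemma}[Cells]\label{lem:cells}
Let $x\in\Omega$.
\begin{enumerate}[label=(\alph*)]
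\item $f(x+v)\leq e^{\norm v_x}f(x)$ for all $v$, and $f(x+v)\geq e^{-\norm v_x}f(x)$ if $\norm v_x\leq1$.
\item $\frac13\norm\cdot_x\leq\norm\cdot_y\leq3\norm\cdot_x$ for $y\in M(x)$.
\item $D(x)\asymp f(x)\abs{B(x)}$.
\end{enumerate}
\end{Lemma}

Three consequences will be used repeatedly. First, there is $\kappa=\kappa(d)\in(0,1/2]$ with
\begin{equation}\label{eq:kappa}
D(y)\geq\kappa D(x)\qquad\text{for }y\in M(x).
\end{equation}
Second, a half-space containing $x$ contains at least half the volume of any body symmetric about $x$. Hence, for $\varepsilon\leq1$,
\begin{equation}\label{eq:cellmass}
P\big(H\cap(x+\varepsilon B(x))\big)\gtrsim_\varepsilon D(x)\qquad\text{for every half-space }H\ni x.
\end{equation}
Third, applying (b) twice through a common point gives, for $\varepsilon\leq1/6$,
\begin{equation}\label{eq:meet}
(x+\varepsilon B(x))\cap(y+\varepsilon B(y))\neq\emptyset\quad\Longrightarrow\quad\norm{x-y}_x\leq10\varepsilon.
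\end{equation}

We call $x,y\in\Omega$ \emph{$\Lambda$-close}, and write $x\sim_\Lambda y$, if $\norm{x-y}_x$ and $\norm{x-y}_y$ are at most $\Lambda$, and the ratios $f(x)/f(y)$ and $\norm v_x/\norm v_y$ ($v\neq0$) lie in $[1/\Lambda,\Lambda]$. Closeness is transitive at the cost of a larger $\Lambda$. By Lemma~\ref{lem:cells}(c), close points have comparable depths.

\begin{Lemma}[Caps]\label{lem:caps}
Let $q\in(0,1)$, $\varepsilon\in(0,1]$ and $H=H(u,q)$.
\begin{enumerate}[label=(\alph*)]
\item $H$ contains a point of depth at least $q/e$.
\item Any two points of $H\cap K_{\varepsilon q}$ are $C_\varepsilon$-close.
\item If $q\leq1/4$ and $z\in H\cap K_{\varepsilon q}$, then $\abs{\ip uv}\lesssim_\varepsilon\ell_u(q)\norm v_z$ for all $v$.
\item Let $\varepsilon q\leq D(z)\leq q$, and let $U(z,q)$ be the union of all half-spaces that contain $z$ and have mass at most $q$. Then
\[
\int_{U(z,q)}\Big(1+\log\frac q{D(x)}\Big)^2f(x)\dif x\lesssim_\varepsilon q.
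\]
In particular, $P(U(z,q))\lesssim_\varepsilon q$.
\end{enumerate}
\end{Lemma}

By (c), there is $\varepsilon_0=\varepsilon_0(d)\in(0,1/6]$ with the following property. If $D(z)=q\leq1/4$ and $H(u,q)$ is minimal at $z$, then
\begin{equation}\label{eq:net}
\ip ux>Q_u(2q)\qquad\text{for all }x\in z+\varepsilon_0B(z).
\end{equation}

The last lemma says that on every line through $y$ the depth drops within a bounded local distance of $y$. It also lets us integrate this fact over $y$. Here $[0,t_*]$ denotes the interval with endpoints $0$ and $t_*$, whatever the sign of $t_*$.

\begin{Lemma}[Lines]\label{lem:lines}
Let $v\neq0$.
\begin{enumerate}[label=(\alph*)]
\item If $y\in\Omega$ and $\varepsilon D(y)\leq q<D(y)$, there is $t_*\in\bbR$ with $D(y+t_*v)=q$ such that $y+tv\sim_{C_\varepsilon}y$ for all $t$ within distance $c_\varepsilon/\norm v_y$ of $[0,t_*]$. In particular, $\abs{t_*}\lesssim_\varepsilon1/\norm v_y$.
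\item For every measurable $F\geq0$,
\[
\int_\Omega f(y)\norm v_y\int_\bbR F(y+tv)\,\indi\{y+tv\sim_\Lambda y\}\dif t\dif y\leq2\Lambda^3\int Ff.
\]
\end{enumerate}
\end{Lemma}

\subsection{Comparison with Le Cam's Two-Point Rate}

\begin{Proposition}\label{prop:hellinger}
For every $v\in\bbR^d$, $\ \HL^2(f_0,f_v)\asymp\int_\Omega(1\wedge\norm v_x^2)f(x)\dif x$.
\end{Proposition}

Suppose that $v$ lies in the error ellipsoid of Theorem~\ref{thm:main}, so that $v^\top I_f(p)v\lesssim p$. Then $\norm v_x\lesssim1$ on $K_p$ by Proposition~\ref{prop:info}, and therefore
\begin{equation}\label{eq:loss}
\HL^2(f_0,f_v)\ \asymp\ v^\top I_f(p)v+\int_{\Omega\setminus K_p}(1\wedge\norm v_x^2)f(x)\dif x.
\end{equation}
Thus the ellipsoid lies within the two-point resolution $\HL^2\lesssim p$ exactly when the last integral is $O(p)$ throughout it. For $d=1$ the integral is at most $P(D<p)=2p$. Theorem~\ref{thm:main}(i) then gives $\HL^2(f_0,f_{2(\widehat\mu_\delta-\mu)})\lesssim p$, which is the guarantee of \cite{WG26}.

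For $d\geq2$ the integral can dominate. If $f$ is uniform on a convex body $K$, then $\HL^2(f_0,f_v)=\abs{K\setminus(K+v)}/\abs K\asymp_K\abs v$ for small $v$. The two-point rate is therefore $1/n$ whatever the shape of $K$, whereas the adaptive rate depends on the shape. A \emph{facet} of $K$ is a face of dimension $d-1$.

\begin{Corollary}\label{cor:facets}
Let $d\geq2$, let $f$ be uniform on a symmetric convex body $K$, and fix $\delta$ and $a$. As $n\to\infty$, the quantities $n\,\cR(\cT_p(f);a)$ and $n\,\cR(\cN_p(f);a)$ stay bounded if $a$ lies in the linear span of the facet normals of $K$, and tend to infinity otherwise.
\end{Corollary}

Here $\cT_p(f)$ consists of uniform distributions on convex bodies, so the loss is caused by ignorance of the shape and not by any softening of the boundary. For a solid circular cylinder in $\bbR^3$, only the position along the axis keeps the rate $1/n$. For a strictly convex body, no nonzero functional does.

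\section{Estimation by Minimizing a Multiscale Hinge Loss}\label{sec:upper}

\subsection{A Convex Loss Built from Directional Quasi-Ranges}\label{sec:estimator}

On the line, a minimizer of $\sum_i(\abs{X_i-\theta}-r)_+$ balances the numbers of observations above $\theta+r$ and below $\theta-r$, so it behaves like a mid-summary. We use hinges of this kind at all dyadic levels and in all directions. Each hinge is given a slope inversely proportional to the estimated quantile gap.

Split the data into $X_{1:m}$ and a hold-out sample $X'_{1:m}$, where $m=\lfloor n/2\rfloor$. With a large integer $C_0=C_0(d)$, set
\[
s=\lceil\log(1/\delta)\rceil+d+4,\qquad k=C_0s,\qquad q_j=\frac{2^jk}m,\qquad J=\max\{j:\ q_j\leq1/16\}.
\]
For $0\leq j\leq J+1$, let $T_j(u)$ be the $(2^jk)$-th largest of $\ip u{X'_1},\dots,\ip u{X'_m}$, and let
\begin{equation}\label{eq:r}
r_j(u)\define\frac{T_j(u)+T_j(-u)}2.
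\end{equation}
This is half of a quasi-range, so it does not depend on $\mu$. For $0\leq j\leq J$ define
\begin{equation}\label{eq:phi}
\widehat\ell_j(u)\define\max_{j\leq i\leq J}2^{j-i}\big(r_i(u)-r_{i+1}(u)\big),\qquad
\varphi_j(x)\define\max_{\abs u=1}\frac{(\ip ux-r_j(u))_+}{\widehat\ell_j(u)},\qquad
\rho\define\sum_{j=0}^J\varphi_j.
\end{equation}
Almost surely no hyperplane contains more than $d$ sample points, so each $\widehat\ell_j$ is positive and continuous on the sphere. Hence $\rho$ is convex, Lipschitz, coercive and even. Our estimator is
\begin{equation}\label{eq:estimator}
\widehat\mu_\delta\in\argmin_{\theta\in\bbR^d}\ \sum_{i=1}^m\rho(X_i-\theta).
\end{equation}
This is a linear program of size $n^{O(d)}$ (Appendix~\ref{app:lp}).

Each maximum in \eqref{eq:phi} has a purpose. The maximum over $u$ makes an observation interact with only one direction per level, however many small half-spaces contain it. The maximum over $i$ lets a reliable inner level limit the slope of an unreliable outer level. By Lemma~\ref{lem:gaps}, it changes nothing, up to constants, when all levels are reliable.

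\subsection{Finite-Sample Analysis of the Estimator}\label{sec:analysis}

We may assume $\mu=0$. The ratio in \eqref{eq:phi} is homogeneous of degree zero in $u$, so the set of minimizers in \eqref{eq:estimator} is equivariant under invertible linear maps. We may therefore also assume that $I_f(q_0)$ is the identity matrix. In this subsection, implicit constants do not depend on $C_0$ unless we say so. The constant $C'$ in Theorem~\ref{thm:main} is chosen last, so that $q_0$ is as small as needed. Expectations $\E_X$ are over $X\sim f$ with the hold-out sample fixed.

\begin{Proposition}\label{prop:loss}
There is $c_0=c_0(d)>0$ such that, if $C_0$ is large enough, the following bounds hold with probability at least $1-4e^{-s}$ over $X'_{1:m}$, simultaneously for all $\abs v\leq c_0\sqrt{q_0}$:
\begin{gather}
\E_X\abs{\nabla\rho(X-v)}^2\lesssim1,\qquad\big(\E_X\abs{\nabla\rho(X-v)}^s\big)^{1/s}\lesssim q_0^{1/s-1/2},\label{eq:variance}\\
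\E_X\big[\rho(X-v)-\rho(X)+\ip{\nabla\rho(X)}v\big]\gtrsim\abs v^2.\label{eq:curvature}
\end{gather}
The same is true for every log-concave $f$, symmetric or not, if \eqref{eq:r} is replaced by $r_j(u)=T_j(u)$.
\end{Proposition}

We prove the proposition in Steps 1--3 and deduce the upper bounds in Step 4. When $f$ is symmetric, \eqref{eq:r} is the average of the statistics $T_j(u)$ computed from $X'_{1:m}$ and from $-X'_{1:m}$, and these two samples have the same law. Each bound on $T_j(u)$ below therefore transfers to $r_j(u)$ with twice the failure probability. Symmetry plays no other role in Steps 1--3.

Put $w(z)\define\max_{\abs v=1}\norm v_z$. Proposition~\ref{prop:info}, applied to the coordinate vectors, gives
\begin{equation}\label{eq:w}
\int_{K_{\kappa q_0}}w^2f\lesssim1,\qquad w(z)^2\lesssim\frac1{D(z)}\quad\text{for }z\in K_{\kappa q_0}.
\end{equation}

\paragraph{Step 1. Local accuracy of the sample quantiles.}
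Call a pair $(u,j)$ \emph{accurate} if $Q_u(1.1q_j)\leq r_j(u)\leq Q_u(0.9q_j)$. By Lemma~\ref{lem:gaps},
\begin{equation}\label{eq:accgap}
(u,i)\text{ and }(u,i+1)\text{ accurate}\quad\Longrightarrow\quad r_i(u)-r_{i+1}(u)\asymp\ell_u(q_i).
\end{equation}

\begin{Lemma}\label{lem:vc}
Let $0\leq j\leq J+1$ and let $U$ be a fixed set with $P(U)\leq\Lambda q_j$. The probability that $(u,j)$ is inaccurate for some $u$ with $H(u,1.1q_j)\subseteq U$ is at most $C_\Lambda\exp(-c_\Lambda2^jk)$.
\end{Lemma}

\begin{proof}
We may assume that some such $u$ exists, so $P(U)\geq q_j$. Let $\varepsilon=1/(50\Lambda)$ and let $N$ be the number of hold-out points in $U$. By the Chernoff bound, $\abs{N/(mP(U))-1}\leq\varepsilon$ outside an event of probability $2\exp(-c_\Lambda2^jk)$. Given $N$, these points are i.i.d.\ from $P(\cdot\mid U)$. By the Vapnik--Chervonenkis inequality \cite{VC71}, their empirical measure is within $\varepsilon$ of $P(\cdot\mid U)$ on all half-spaces, except with probability $C(N+1)^{d+1}e^{-c\varepsilon^2N}\leq C_\Lambda e^{-c_\Lambda N}$. On both events, each half-space inside $U$ has empirical mass within $3\varepsilon P(U)<q_j/10$ of its true mass. Then $H(u,1.1q_j)$ holds more than $2^jk$ hold-out points, and $H(u,0.9q_j)$ holds fewer.
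\end{proof}

We use the lemma in three ways.
\begin{itemize}
\item Take $U=\bbR^d$. Since $q_J>1/32$, the event $\cE$ that $(u,J)$ and $(u,J+1)$ are accurate for all $u$ has probability at least $1-Ce^{-ck}\geq1-e^{-s}$.
\item Take $U=H(u,1.1q_j)$ and sum over $j$. A fixed direction $u$ is accurate at all levels with probability at least $1-Ce^{-ck}$.
\item For $0\leq i\leq J$, let $S_i\define\{\kappa q_i\leq D\leq4q_i\}$. For $i\geq1$ and $z\in S_i$, call $(i,z)$ \emph{bad} if $(u,i-1)$ is inaccurate for some $u$ with $z\in H(u,4q_i)$. Taking $U=U(z,4q_i)$ and using Lemma~\ref{lem:caps}(d), we see that $(i,z)$ is bad with probability at most $C\exp(-c2^ik)$.
\end{itemize}
Let $W_i(z)=4^i$ if $(i,z)$ is bad, and $W_i(z)=1$ otherwise, with $W_0\equiv1$. For $i\geq1$ we have $\E W_i(z)^s\leq1+C4^{is}\exp(-c2^iC_0s)$. So for large $C_0$ and all $i$,
\begin{equation}\label{eq:W}
\E\,W_i(z)^s\leq2.
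\end{equation}

\paragraph{Step 2. An envelope for the gradient.}
For $t\in\{2,s\}$ define
\[
G_{i,t}(x)\define\Big(\frac1{q_i}\int_{S_i}\big(W_i(z)w(z)\big)^t\,\indi\{x\in U(z,4q_i)\}f(z)\dif z\Big)^{1/t}.
\]
We claim that on $\cE$, for all $\abs v\leq c_0\sqrt{q_0}$ and almost all $x$,
\begin{equation}\label{eq:envelope}
\abs{\nabla\rho(x-v)}\lesssim\sum_{i=0}^JG_{i,t}(x).
\end{equation}

Suppose that $\varphi_j$ has a nonzero gradient at $x-v$. Then $\varphi_j(x-v)>0$, and the gradient equals $u/\widehat\ell_j(u)$ for a maximizing direction $u$. Let $i\geq j$ be the smallest index such that $(u,i),\dots,(u,J+1)$ are all accurate. On $\cE$ we have $i\leq J$. Put $H=H(u,4q_i)$. By Lemma~\ref{lem:caps}(a), $H$ contains a point $z_0$ of depth at least $q_i$. By \eqref{eq:kappa} we have $H\cap M(z_0)\subseteq S_i$, so \eqref{eq:cellmass} gives
\begin{equation}\label{eq:HS}
P(H\cap S_i)\gtrsim q_i.
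\end{equation}
For every $z\in H\cap S_i$, Lemmas~\ref{lem:caps}(c) and~\ref{lem:gaps}, together with \eqref{eq:w}, give
\[
1/\ell_u(q_i)\lesssim w(z)\lesssim q_0^{-1/2}.
\]
In particular, if $c_0$ is small, then $\abs v\leq Q_u(1.1q_i)-Q_u(4q_i)$. Since $\ip u{x-v}>r_j(u)\geq r_i(u)\geq Q_u(1.1q_i)$, it follows that $x\in H\subseteq U(z,4q_i)$. Moreover, \eqref{eq:accgap} gives $\widehat\ell_j(u)\gtrsim2^{j-i}\ell_u(q_i)$, and hence
\[
\abs{\nabla\varphi_j(x-v)}\lesssim2^{i-j}w(z)\leq2^{j-i}W_i(z)w(z).
\]
The last inequality is trivial if $i=j$. If $i>j$, then $(u,i-1)$ is inaccurate, so $(i,z)$ is bad and $W_i(z)=4^i$. Averaging the $t$-th power over $z\in H\cap S_i$ and using \eqref{eq:HS}, we get $\abs{\nabla\varphi_j(x-v)}\lesssim2^{j-i}G_{i,t}(x)$, with a constant independent of $t$. We bound the right side by its sum over $i\geq j$ and then sum over $j$. This proves \eqref{eq:envelope}.

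Put $\omega_i(x)=1+\abs{\log(4q_i/D(x))}$. Fubini's theorem and Lemma~\ref{lem:caps}(d) give
\begin{equation}\label{eq:G}
\int\omega_i^2\,G_{i,t}^t\,f\lesssim\int_{S_i}(W_iw)^tf.
\end{equation}
For $t=s$, the right side has expectation at most $C^sq_i^{1-s/2}$, by \eqref{eq:w} and \eqref{eq:W}. By Minkowski's inequality,
\[
\Big(\E\int\Big(\sum_iG_{i,s}\Big)^sf\Big)^{1/s}\lesssim\sum_iq_i^{1/s-1/2}\lesssim q_0^{1/s-1/2}.
\]
For $t=2$, note that $\sum_i\omega_i(x)^{-2}\lesssim1$, because the $q_i$ form a geometric sequence. The Cauchy--Schwarz inequality and \eqref{eq:G} give
\[
\int\Big(\sum_iG_{i,2}\Big)^2f\lesssim\sum_i\int_{S_i}W_i^2w^2f.
\]
Each point lies in $O(1)$ shells $S_i$. So the right side has $L^{s/2}$ norm $O(1)$ over the hold-out sample, by Minkowski's inequality, \eqref{eq:w} and \eqref{eq:W}. Two applications of Markov's inequality to $s$-th moments now yield \eqref{eq:variance}, on $\cE$ and outside a further event of probability $2e^{-s}$.

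\paragraph{Step 3. Curvature at most points.}
For $y\in\Omega$, John's theorem provides a centered ellipsoid $E\subseteq B(y)$ with $\abs E\gtrsim\abs{B(y)}$. Its principal axes divide $y+E$ into $2^d$ orthants. Each orthant has mass $\gtrsim D(y)$, and every half-space with $y$ on its boundary contains one of them. Fix $\Lambda_1=\Lambda_1(d)\geq32$ so that each orthant has mass at least $2D(y)/\Lambda_1$.

For $y\in K_{\Lambda_1q_0}$, let $j=j(y)\leq J$ satisfy $\Lambda_1q_j\leq D(y)<2\Lambda_1q_j$. Let $\Lambda_2$ be the closeness constant in Lemma~\ref{lem:lines}(a) for $\varepsilon=1/(8\Lambda_1)$, and put
\[
\Sigma_y\define\{x:\ x\sim_{\Lambda_2}y,\ D(x)=q_j/4\}.
\]
Call $y$ \emph{good} if $\varphi_j(y)=0$ and $\varphi_j\geq c_1$ on $\Sigma_y$. We show that, for a suitable $c_1=c_1(d)>0$, each $y\in K_{\Lambda_1q_0}$ is good with probability at least $1-Ce^{-ck}$.

Each orthant at $y$ has mass at least $2q_j$. With probability at least $1-2^de^{-k/4}$, each therefore holds at least $2^jk$ hold-out points. In that case $T_j(u)\geq\ip uy$ for all $u$, which gives $\varphi_j(y)=0$.

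The set $\Sigma_y$ lies in $y+\Lambda_2B(y)$, and the local norms on it are comparable to $\norm\cdot_y$. It is thus covered by $O(1)$ sets $z+\varepsilon_0B(z)$ with $z\in\Sigma_y$. For each such $z$, choose a minimal half-space $H(u,q_j/4)$. These $O(1)$ deterministic directions are accurate at all levels with probability at least $1-Ce^{-ck}$. For each of them, \eqref{eq:accgap} and Lemma~\ref{lem:gaps} then give $\widehat\ell_j(u)\lesssim\ell_u(q_j)$. By \eqref{eq:net}, every $x\in z+\varepsilon_0B(z)$ satisfies
\[
\varphi_j(x)\geq\frac{Q_u(q_j/2)-Q_u(0.9q_j)}{\widehat\ell_j(u)}\gtrsim1,
\]
as required.

By \eqref{eq:w}, the integral of $w^2f$ over the points of $K_{\Lambda_1q_0}$ that are not good has expectation $O(e^{-ck})$. Also $A_{\Lambda_1q_0}(v)\gtrsim\abs v^2$ by Proposition~\ref{prop:info}. Markov's inequality shows that, with probability at least $1-Ce^{-ck}\geq1-e^{-s}$,
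\begin{equation}\label{eq:good}
\int_{\{y\text{ good}\}}\norm v_y^2f(y)\dif y\gtrsim\abs v^2\qquad\text{for all }v.
\end{equation}

Now fix $v$ with $0<\abs v\leq c_0\sqrt{q_0}$, and let $F(x)=\rho(x-v)-\rho(x)+\ip{\nabla\rho(x)}v$. By convexity, $F$ dominates the same expression for each single $\varphi_j$. Let $y$ be good, let $j=j(y)$, and take $t_*$ from Lemma~\ref{lem:lines}(a) with $q=q_j/4$. The convex function $\chi(t)=\varphi_j(y+tv)$ attains its minimum $0$ at $t=0$, and $\chi(t_*)\geq c_1$. Its second derivative, viewed as a measure, thus satisfies
\[
\chi''([0,t_*])\geq c_1/\abs{t_*}\gtrsim\norm v_y.
\]
For almost every such $y$ and almost every $t$,
\[
F(y+tv)\geq\chi(t-1)-\chi(t)+\chi'(t)=\int_{[t-1,t]}(\sigma-t+1)\,\chi''(\mathrm d\sigma).
\]
Integrating over the $t$ within distance $1$ of $[0,t_*]$ gives at least $\chi''([0,t_*])/2$. By \eqref{eq:w} we have $\norm v_y\lesssim c_0$, so for small $c_0$ all these points $y+tv$ are $\Lambda_2$-close to $y$. Hence
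\[
\norm v_y^2\lesssim\norm v_y\int F(y+tv)\,\indi\{y+tv\sim_{\Lambda_2}y\}\dif t.
\]
We integrate against $f$ over the good points and apply \eqref{eq:good} and Lemma~\ref{lem:lines}(b). The result is $\abs v^2\lesssim\int Ff$, which is \eqref{eq:curvature}. This completes the proof of Proposition~\ref{prop:loss}.

\paragraph{Step 4. From the population loss to the empirical minimizer.}
Condition on a hold-out sample for which Proposition~\ref{prop:loss} holds. We use Rosenthal's inequality in the form given by \cite[Theorem~4.1]{Pin94}: for i.i.d.\ centered real random variables $\xi_i$ and $s\geq2$,
\[
\Big\|\sum_{i=1}^m\xi_i\Big\|_{L^s}\leq C\big(\sqrt{sm}\,\norm{\xi_1}_{L^2}+s\,m^{1/s}\norm{\xi_1}_{L^s}\big),
\]
with an absolute constant $C$. Together with \eqref{eq:variance} and $k\geq s$, it gives, for each $\abs v\leq c_0\sqrt{q_0}$,
\begin{equation}\label{eq:moment}
\Big\|\frac1m\sum_{i=1}^m\nabla\rho(X_i-v)-\E_X\nabla\rho(X-v)\Big\|_{L^s}\lesssim\sqrt{\frac sm}+\frac{s\,k^{1/s-1/2}}{\sqrt m}\lesssim\sqrt{\frac sm}.
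\end{equation}
Up to sign, the random vector on the left is the gradient of the Lipschitz function
\[
\Phi(v)\define\frac1m\sum_{i=1}^m\big[\rho(X_i-v)-\rho(X_i)\big]-\E_X\big[\rho(X-v)-\rho(X)\big],\qquad\Phi(0)=0.
\]
Let $R\leq c_0\sqrt{q_0}$ and $\mathcal B=\{\abs v\leq R\}$. Morrey's inequality with exponent $d+1\leq s$, followed by Jensen's inequality, gives $\sup_{\mathcal B}\abs\Phi\lesssim R\,(\abs{\mathcal B}^{-1}\int_{\mathcal B}\abs{\nabla\Phi}^s)^{1/s}$. By \eqref{eq:moment} and Markov's inequality, with probability at least $1-e^{-s}$,
\begin{equation}\label{eq:sup}
\sup_{\abs v\leq R}\abs{\Phi(v)}\lesssim R\sqrt{s/m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}: upper bounds]
Since $f$ and $\rho$ are even, $\E_X\nabla\rho(X)=0$. By \eqref{eq:curvature} and \eqref{eq:sup}, every $v$ with $\abs v=R$ satisfies
\[
\frac1m\sum_{i=1}^m\big[\rho(X_i-v)-\rho(X_i)\big]\geq cR^2-CR\sqrt{s/m}.
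\]
The right side is positive for $R=C_1\sqrt{s/m}$ with $C_1=2C/c$. Neither $C_1$ nor $c_0$ depends on $C_0$. We may therefore take $C_0\geq(C_1/c_0)^2$, which ensures $R\leq c_0\sqrt{q_0}$. By convexity, every minimizer in \eqref{eq:estimator} lies in the ball of radius $R$. The total failure probability is at most $5e^{-s}\leq\delta$.

In the original coordinates, this says $(\widehat\mu_\delta-\mu)^\top I_f(q_0)(\widehat\mu_\delta-\mu)\leq R^2\lesssim p$. With $C_0$ now fixed, $q_0\asymp p$, so $I_f(p)\asymp I_f(q_0)$ by doubling. This proves (i).

For $g\in\cN_p(f)$, apply (i) to $g$ and use $I_g(p)\asymp I_f(p)$ from Proposition~\ref{prop:info}(c). The Cauchy--Schwarz inequality gives $\abs{\ip a{\widehat\mu_\delta-\mu}}\lesssim\Delta_f(p;a)$ with probability at least $1-\delta$. This is the upper bound in (ii).
\end{proof}

\section{Matching Lower Bounds at Every Density}\label{sec:lower}

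Fix $f\in\SLC$ and $a\neq0$. For a constant $\eta>0$ to be chosen, put
\begin{equation}\label{eq:v}
v=\eta\sqrt p\,\frac{I_f(p)^{-1}a}{\sqrt{a^\top I_f(p)^{-1}a}},\qquad\text{so that}\qquad v^\top I_f(p)v=\eta^2p,\quad\ip av=\eta\,\Delta_f(p;a).
\end{equation}
Suppose that a prior on $\cG$ makes the laws of the sample under $\mu=0$ and $\mu=v$ closer than $1-2\delta$ in total variation. The usual reduction to testing then gives $\cR(\cG;a)\geq\ip av/2$.

We use two further facts. If $\psi$ is a density on a Euclidean space and $\sqrt\psi$ is Lipschitz with compact support, then for any vector $b$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:fisher}
\HL^2(\psi,\psi(\cdot-b))\leq\frac12\int(\partial_b\sqrt\psi)^2=\frac18\int(\partial_b\log\psi)^2\psi.
\end{equation}
Also $P(K_p)\gtrsim1$, because $K_p$ contains the cell at the mean of $P$, a point of depth at least $1/e$.

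\subsection{A Tapered Neighbor}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii): lower bound]
Let $h=\big(1\wedge\log_2(2D/p)\big)_+^2$. This function is even, equals $1$ on $K_p$, and vanishes outside $K_{p/2}$. Its square root is concave on $K_{p/2}$, so $h$ is log-concave, and $g=hf/\int hf$ belongs to $\cN_p(f)$. Since $K_{p/2}$ is a compact subset of $\Omega$, the function $\sqrt g$ is Lipschitz with compact support.

Almost everywhere on $\Omega$ we have $\abs{\partial_v\log f}\leq\norm v_x$ by Lemma~\ref{lem:cells}(a), and $\abs{\partial_v\log D}\lesssim\norm v_x$ by \eqref{eq:kappa} and concavity. Therefore
\[
\HL^2(g_0,g_v)\lesssim A_{p/2}(v)\lesssim\eta^2p.
\]
Choose $\eta=\eta(d)$ so that $\HL^2(g_0,g_v)\leq p/50$. The squared affinity of the two $n$-fold products is then at least $(1-p/50)^{2n}\geq\delta^{1/10}>4\delta(1-\delta)$, for all $\delta\leq1/3$. Their total variation distance is thus less than $\sqrt{1-4\delta(1-\delta)}=1-2\delta$.
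\end{proof}

\subsection{Truncation by a Random Polytope}

A single truncation can have a much faster two-point rate than $\Delta_f(p;a)$, so part (iii) needs a mixture. The observations are dependent under a mixture. However, symmetry makes their individual scores orthogonal, so the Fisher information of the sample is still a sum over observations.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
\emph{The prior.} Choose a maximal family $z_1,\dots,z_N$ in $\{D=p/4\}$ for which the sets $z_l+(\varepsilon_0/10)B(z_l)$ are disjoint. These sets lie in $K_{\kappa p/4}$ and have mass $\gtrsim p$. So $N$ is finite, and Lemma~\ref{lem:cells}(b) and doubling give
\begin{equation}\label{eq:netsum}
p\sum_{l=1}^N\norm v_{z_l}^2\lesssim A_p(v).
\end{equation}
Let $H(u_l,p/4)$ be minimal at $z_l$, and put $b_l=Q_{u_l}(p/2)-Q_{u_l}(p)$. For $\tau\in[0,1]^N$ define the symmetric convex set
\[
C_\tau\define\big\{x:\ \abs{\ip{u_l}x}\leq Q_{u_l}(p)+\tau_lb_l\text{ for all }l\big\}.
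\]
It contains $K_p$. By maximality and \eqref{eq:meet}, every point of depth $p/4$ lies in some $z_l+\varepsilon_0B(z_l)$, and by \eqref{eq:net} such a point is outside $C_\tau$. Since $C_\tau$ is connected and $D$ is continuous,
\[
K_p\subseteq C_\tau\subseteq K_{p/4}.
\]
Thus $g^\tau=f\indi_{C_\tau}/P(C_\tau)$ belongs to $\cT_p(f)$. We draw $\tau$ from the density proportional to $P(C_\tau)^n\prod_l(1-\tau_l)^2$. The first factor cancels the normalizing constants of the $g^\tau$. Under $\mu=0$, the sample therefore has density
\[
\psi(x_1,\dots,x_n)\ \propto\ \prod_{i=1}^nf(x_i)\prod_{l=1}^N(1-\zeta_l)_+^3,\qquad
\zeta_l\define\max_{i\leq n}\frac{(\abs{\ip{u_l}{x_i}}-Q_{u_l}(p))_+}{b_l}.
\]
Its square root is Lipschitz and supported in $(K_{p/4})^n$.

\emph{Orthogonality.} Let $\Xi_i$ be the derivative of $\log\psi$ with respect to $x_i$ in the direction $v$. The density $\psi$ is invariant under the reflection $x_i\mapsto-x_i$ of a single observation. This reflection changes the sign of $\Xi_i$ and preserves every other $\Xi_{i'}$. The bounds below show that the $\Xi_i$ are square integrable, so
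\[
\E\Big(\sum_i\Xi_i\Big)^2=\sum_i\E\,\Xi_i^2.
\]

\emph{The individual scores.} For almost every sample, each positive $\zeta_l$ is attained by exactly one observation. Let $L_i$ be the set of indices $l$ for which this observation is $x_i$. Lemmas~\ref{lem:caps}(c) and~\ref{lem:gaps} give $\abs{\ip{u_l}v}/b_l\lesssim\norm v_{z_l}$. Hence
\[
\abs{\Xi_i}\lesssim\norm v_{x_i}+\sum_{l\in L_i}\frac{\norm v_{z_l}}{1-\zeta_l}.
\]
If $l\in L_i$, then $z_l$ and one of $\pm x_i$ both lie in $H(u_l,p)\cap K_{p/4}$, so they are close by Lemma~\ref{lem:caps}(b). The disjoint sets $z_l+(\varepsilon_0/10)B(z_l)$, $l\in L_i$, thus lie in $\pm x_i+CB(x_i)$ and have volume $\gtrsim\abs{B(x_i)}$. So $L_i$ has $O(1)$ elements. The sets $L_i$ are disjoint, and $\zeta_l\leq\tau_l$ under the joint law of $\tau$ and the sample. Consequently,
\[
\sum_i\E\,\Xi_i^2\lesssim n\,\E\norm v_{X_1}^2+\sum_l\norm v_{z_l}^2\,\E(1-\tau_l)^{-2}.
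\]
The marginal density of $X_1$ is at most $f\indi_{K_{p/4}}/P(K_p)$, so the first term is $\lesssim nA_p(v)$.

Changing $\tau_l$ alone changes $P(C_\tau)$ by at most $p$. It therefore changes $P(C_\tau)^n$ by a factor of at most $e^{Cnp}=\delta^{-C}$. Given the other coordinates, $\tau_l$ thus has density at most $3\delta^{-C}(1-\tau_l)^2$, and so $\E(1-\tau_l)^{-2}\leq3\delta^{-C}$. By \eqref{eq:netsum} and \eqref{eq:v},
\[
\sum_i\E\,\Xi_i^2\lesssim_\delta A_p(v)/p\lesssim\eta^2.
\]
Apply \eqref{eq:fisher} with $b=(v,\dots,v)$, and choose $\eta=\eta(d,\delta)$ so that the squared Hellinger distance is at most $1/20$. The total variation distance is then at most $\sqrt{1/10}<1/3\leq1-2\delta$.
\end{proof}

\section{Extension to Asymmetric Densities in the Two-Sample Model}\label{sec:two-sample}

Symmetry served to make the location identifiable and the learned score unbiased. A control sample can do both. Suppose we observe independent samples $X_{1:n}\iid f$ and $Y_{1:n}\iid f_\mu$, where $f$ is an arbitrary unknown log-concave density on $\bbR^d$. Define $\cN_p(f)$ without the requirement that $h$ be even, and define $\cR$ using estimators based on both samples.

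Split the first sample as before, and build $\rho$ from \eqref{eq:phi} with $r_j(u)=T_j(u)$. Let $\widetilde\mu_\delta$ minimize the convex function
\begin{equation}\label{eq:two}
\theta\ \longmapsto\ \frac1m\sum_{i=1}^m\rho(Y_i-\theta)+\ip\theta{\widehat b},\qquad\widehat b\define\frac1m\sum_{i=1}^m\nabla\rho(X_i).
\end{equation}
If there is no minimizer, set $\widetilde\mu_\delta=0$.

\begin{Theorem}\label{thm:two}
In the two-sample model, parts (i) and (ii) of Theorem~\ref{thm:main} hold for every log-concave density $f$, with $\widetilde\mu_\delta$ in place of $\widehat\mu_\delta$.
\end{Theorem}

\begin{proof}
Normalize $I_f(q_0)$ to be the identity, and use the second form of Proposition~\ref{prop:loss}. Define $\Phi$ as in Step 4, from the variables $Y_i-\mu$. The increment of \eqref{eq:two} from $\theta=\mu$ to $\theta=\mu+v$ equals
\[
\E_X\big[\rho(X-v)-\rho(X)+\ip{\nabla\rho(X)}v\big]+\Phi(v)+\ip v{\widehat b-\E_X\nabla\rho(X)}.
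\]
We bound the three terms by \eqref{eq:curvature}, by \eqref{eq:sup}, and by \eqref{eq:moment} at $v=0$ with Markov's inequality. With probability at least $1-6e^{-s}\geq1-\delta$, the increment is at least $cR^2-CR\sqrt{s/m}$ on the sphere $\abs v=R$. For $R$ and $C_0$ chosen as before, a minimizer then exists, and all minimizers lie within distance $R$ of $\mu$. Both upper bounds follow as in Section~\ref{sec:analysis}.

For the lower bound, use the tapered density $g$ of Section~\ref{sec:lower}. Symmetry was used there only to make $h$ even. The control sample has the same law under $\mu=0$ and $\mu=v$, so the total variation bound is unchanged.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:info}}\label{app:geometry}

\subsection{Preliminary Facts on Log-Concave Densities}

A log-concave density decays exponentially, and its marginals and their tail functions are log-concave. The map $(u,x)\mapsto P\{y:\ip u{y-x}\geq0\}$ is continuous, and log-concave in $x$. It follows that minimal half-spaces exist, that $D$ is continuous and log-concave with $\{D>0\}=\Omega$, and that each $K_q$ is a compact convex subset of $\Omega$; see also \cite[Section~2]{Paf26}. If $D(x)\geq q$, then $\ip ux\leq Q_u(q)$ for all $u$. We use two results from \cite[Lemma~5.12 and Theorem~5.14]{LV07}.
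\begin{itemize}
\item[(F1)] (Gr\"unbaum's inequality.) A half-space containing the mean of a log-concave law has mass at least $1/e$.
\item[(F2)] If $g$ is a log-concave density on $\bbR^d$ with mean zero and identity covariance, then $\sup g\lesssim1$, $g(0)\gtrsim1$, and $g(v)\geq2^{-9d\abs v}g(0)$ for $\abs v\leq1/9$.
\end{itemize}

\subsection{Proofs of the Geometric Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
Let $\gamma(q)$ be the density of $\ip uX$ at $Q_u(q)$. Both tail functions are log-concave, so $\gamma(q)/q$ is non-increasing and $\gamma(q)/(1-q)$ is non-decreasing. Thus
\[
\gamma(q)/2\leq\gamma(q')\leq(q'/q)\gamma(q)\qquad\text{for }q\leq q'\leq1/2.
\]
Both claims follow from this and the identity $Q_u(\alpha q)-Q_u(\beta q)=\int_\alpha^\beta q/\gamma(tq)\dif t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
(a) If $\norm v_x=1$, the concave function $t\mapsto\log(f(x+tv)/f(x))$ vanishes at $0$ and is at least $-1$ at $\pm1$. It is therefore at least $-\abs t$ on $[-1,1]$, and at most $\abs t$ everywhere.

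(b) Suppose $\norm{y-x}_x\leq1/2$. For $v\in B(x)/2$, part (a) gives $f(y\pm v)\geq f(x)/e\geq e^{-3/2}f(y)$. By concavity, $2v/3\in B(y)$, so $\norm\cdot_y\leq3\norm\cdot_x$. If $y\in M(x)$, this implies $\norm{x-y}_y\leq1/2$, and we may exchange the roles of $x$ and $y$.

(c) A half-space containing $x$ contains half of $x+B(x)$, so $D(x)\geq f(x)\abs{B(x)}/(2e)$.

For the converse, consider $Z(\xi)=\int e^{\ip\xi{y-x}}f(y)\dif y$. This function is convex and lower semicontinuous, and it tends to infinity with $\abs\xi$ because $x\in\Omega$. It is finite on an open set, because integrable log-concave functions decay exponentially. So it has a minimizer $\xi$, at which its gradient vanishes. The log-concave density $g(y)=e^{\ip\xi{y-x}}f(y)/Z(\xi)$ then has mean $x$. Let $V$ be its covariance matrix, and let $\sigma^2=\xi^\top V\xi$ be the variance of $T=\ip\xi{Y-x}$ for $Y\sim g$.

By (F2), $Z(\xi)=f(x)/g(x)\lesssim f(x)\sqrt{\det V}$. If $\xi\neq0$, then (F2) also shows that $T$ has density $O(1/\sigma)$. In all cases,
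\[
D(x)\leq P\{y:\ip\xi{y-x}\geq0\}=Z(\xi)\,\E\big[e^{-T}\indi\{T\geq0\}\big]\lesssim\frac{f(x)\sqrt{\det V}}{1+\sigma}.
\]
By (F2) again, $B(x)$ contains every $v$ with $\abs{V^{-1/2}v}\leq1/(18d)$ and $\abs{\ip\xi v}\leq1/2$. This set has volume $\gtrsim\sqrt{\det V}/(1+\sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:caps}]
(a) Take the mean of the log-concave law $P(\cdot\mid H)$ and apply (F1) to that law.

(b) Let $x,y\in H\cap K_{\varepsilon q}$. The segment between them lies in the same convex set. Starting from $x_0=x$, move toward $y$ in steps with $\norm{x_{i+1}-x_i}_{x_i}=1/6$, and stop once $y\in M(x_i)$. For $j>i$ we have $\norm{x_j-x_i}_{x_i}\geq1/6$, so the sets $x_i+B(x_i)/100$ are disjoint by \eqref{eq:meet}. By \eqref{eq:cellmass}, each has mass $\gtrsim\varepsilon q$ inside $H$. The walk thus has $O(1/\varepsilon)$ steps. Applying Lemma~\ref{lem:cells}(a) and (b) at each step proves the claim.

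(c) We may assume $\norm v_z=1/6$ and $\ip uv\geq0$. By \eqref{eq:kappa}, $D(z+v)\geq\kappa\varepsilon q$, so $\ip u{z+v}\leq Q_u(\kappa\varepsilon q)$. Since $\ip uz\geq Q_u(q)$, Lemma~\ref{lem:gaps} gives $\ip uv\lesssim_\varepsilon\ell_u(q)$.

(d) Write $U=U(z,q)$, and let constants depend on $\varepsilon$. By Lemma~\ref{lem:cells}(c), $f(z)\abs{B(z)}\asymp q$. We first show that
\begin{equation}\label{eq:decay}
f(x)\leq Cf(z)e^{-c\norm{x-z}_z}\qquad\text{for }x\in U.
\end{equation}
Let $H'\ni z$ be a half-space of mass at most $q$. Suppose that $x\in H'$ and $f(x)\geq f(z)/e$, and put $R=\norm{x-z}_z$. Then $f\geq f(z)/e$ on the convex hull of $x$ and $z+B(z)$. This hull contains at least $R/2$ translates of $B(z)/2$ with disjoint interiors, centered on the first half of the segment from $z$ to $x$. At least half of each translate lies in $H'$. So $q\gtrsim Rf(z)\abs{B(z)}$, and $R<R_0$ for a constant $R_0$.

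If $x\in H'$ and $\norm{x-z}_z\geq R_0$, the point of the segment at distance $R_0$ from $z$ therefore has density below $f(z)/e$. Concavity gives $f(x)\leq f(z)\exp(-\norm{x-z}_z/R_0)$. For the remaining $x$, Lemma~\ref{lem:cells}(a) applies. This proves \eqref{eq:decay}, and hence $P(U)\lesssim q$.

For $\lambda\in(0,1/2]$, let $N=\{f\geq\lambda f(z)\}$ and $N'=\lambda z+(1-\lambda)N$. If $x\in N'$, then $f\geq\lambda f(z)/e$ on $x+\lambda B(z)$, so $D(x)\gtrsim\lambda^{d+1}q$. On $U\setminus N$, bound $f$ by the geometric mean of $\lambda f(z)$ and the right side of \eqref{eq:decay}. This gives $P(U\setminus N)\lesssim\sqrt\lambda\,q$.

The set $N\setminus N'$ meets each ray from $z$ in an interval of the form $((1-\lambda)R,R]$, and $\int_{(1-\lambda)R}^Re^{-cr}r^{d-1}\dif r\lesssim\lambda$ uniformly in $R$. Integrating \eqref{eq:decay} in polar coordinates for $\norm\cdot_z$ gives $P(U\cap N\setminus N')\lesssim\lambda q$. Altogether,
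\[
P\big(U\cap\{D<c\lambda^{d+1}q\}\big)\lesssim\sqrt\lambda\,q\qquad(0<\lambda\leq1/2).
\]
Since $D\leq q$ on $U$, summing over $\lambda=2^{-i}$ proves (d).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
(a) A minimal half-space $H$ at $y$ contains one of the two rays from $y$ in the directions $\pm v$. Along that ray $D$ is continuous and tends to zero. Let $y+t_*v$ be its first point of depth $q$. The segment from $y$ to this point lies in $H\cap K_{\varepsilon P(H)}$, so all its points are close to $y$ by Lemma~\ref{lem:caps}(b). The cells at its two endpoints extend the range of $t$ by $c_\varepsilon/\norm v_y$.

(b) Substitute $x=y+tv$. If $x\sim_\Lambda y$, then $f(y)\norm v_y\leq\Lambda^2f(x)\norm v_x$ and $\abs t\leq\Lambda/\norm v_x$. Now integrate over $t$.
\end{proof}

\subsection{Doubling, Equivalence and Stability}

\begin{proof}[Proof of Proposition~\ref{prop:info}]
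(a) Let $p\leq\kappa/4$ and $p/2\leq D(x)<p$. The mean $o$ of $P$ has depth at least $1/e$, so the segment from $o$ to $x$ contains a point $x'$ with $D(x')=p/\kappa$. Let $\xi$ be a supergradient of $\log D$ at $x'$. Then $\ip\xi{o-x'}>0$. So the half-space $H=\{y:\ip\xi{y-x'}\leq0\}$ contains $x$ and $x'$, and $D\leq p/\kappa$ on it. Lemma~\ref{lem:caps}(a) gives $P(H)\leq ep/\kappa$, and Lemma~\ref{lem:caps}(b) shows that $x$ is close to $x'$. Thus $x$ is close to every point of $M(x')$, and $M(x')\subseteq K_p$ by \eqref{eq:kappa}. Averaging over $M(x')$ gives
\[
f(x)\norm v_x^2\lesssim\int_{K_p}f(y)\norm v_y^2\,\frac{\indi\{x\in y+CB(y)\}}{\abs{B(y)}}\dif y.
\]
Integrating over $x\in K_{p/2}\setminus K_p$ proves doubling. For $x\in K_p$, integration over $M(x)\subseteq K_{\kappa p}$ gives $D(x)\norm v_x^2\lesssim A_{\kappa p}(v)\lesssim A_p(v)$. From now on we take $p_0$ so small that doubling applies at all the constant multiples of $p$ that occur.

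(b) By \eqref{eq:kappa} and concavity, $\abs{\partial_v\log D(x)}\leq6\log(1/\kappa)\norm v_x$. Hence $v^\top I_f(p)v\lesssim A_p(v)$.

For the converse, let $v\neq0$ and apply Lemma~\ref{lem:lines}(a) at $y$ with $q=D(y)/2$. The concave function $t\mapsto\log D(y+tv)$ drops by $\log2$ between $0$ and $t_*$. Beyond $t_*$, its slope therefore has absolute value at least $(\log2)/\abs{t_*}\gtrsim\norm v_y$. On an interval of length $c/\norm v_y$ beyond $t_*$, the points $y+tv$ are still $C$-close to $y$, and so have depth at least $c'D(y)$. With $F=(\partial_v\log D)^2\indi_{K_p}$, we obtain for almost every $y\in K_{p/c'}$
\[
\norm v_y^2\lesssim\norm v_y\int F(y+tv)\,\indi\{y+tv\sim_Cy\}\dif t.
\]
Lemma~\ref{lem:lines}(b) gives $A_{p/c'}(v)\lesssim v^\top I_f(p)v$, and doubling finishes the proof.

(c) We mark objects by the density they belong to. Since $M(o)\subseteq K^f_p$, we have $\int hf\asymp1$, and hence $D^g\lesssim D^f$ everywhere. If $x\in K^f_{p/\kappa}$, then $h=1$ on $M^f(x)$, so $B^f(x)/6\subseteq B^g(x)\subseteq B^f(x)$. On $K^f_{p/\kappa}$ the two densities and the two local norms are thus comparable, and so are the two depths by Lemma~\ref{lem:cells}(c). It follows that $K^g_{Cp}\subseteq K^f_{p/\kappa}\subseteq K^g_{cp}$ and
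\[
A^g_{Cp}(v)\lesssim A^f_{p/\kappa}(v)\lesssim A^g_{cp}(v).
\]
Parts (a) and (b), applied to both densities, give the claim.
\end{proof}

\section{Other Proofs}\label{app:other}

\subsection{Proof of Proposition~\ref{prop:hellinger}}

By Lemma~\ref{lem:cells}(a),
\[
2\HL^2(f_0,f_v)=\sum_\pm\int\big(\sqrt{f(x)}-\sqrt{f(x\pm v)}\big)_+^2\dif x\leq2\int_\Omega(1\wedge\norm v_x^2)f(x)\dif x.
\]
For the converse, let $v\neq0$ and $\theta(x)=\abs{\sqrt{f(x+v)}-\sqrt{f(x)}}$. Define
\[
\theta^*(x)=\sup_{N\geq0}\frac1{2N+1}\sum_{\abs i\leq N}\theta(x+iv).
\]
The Hardy--Littlewood maximal inequality on $\ell^2(\mathbb Z)$, applied on each set $x+\mathbb Zv$, gives $\int(\theta^*)^2\lesssim\int\theta^2=2\HL^2(f_0,f_v)$. For $x\in\Omega$ take $N=\lfloor1/\norm v_x\rfloor+1$. Then $Nv\notin B(x)$, so $f(x\pm Nv)<f(x)/e$ for one choice of sign. Telescoping gives $(1-e^{-1/2})\sqrt{f(x)}\leq(2N+1)\theta^*(x)$. Hence $(1\wedge\norm v_x)\sqrt{f(x)}\lesssim\theta^*(x)$, and we square and integrate. \qed

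\subsection{Proof of Corollary~\ref{cor:facets}}\label{app:facets}

By Theorem~\ref{thm:main}, both quantities are comparable, for fixed $\delta$, to $\sqrt{a^\top(pI_f(p))^{-1}a}$. We may assume $\abs K=1$.

Let $F$ be a facet with outer unit normal $\nu$. Choose a closed $(d-1)$-dimensional ball in its relative interior, and let $F'$ be the concentric ball of half the radius. For $b\in F'$ and $0<t\leq t_0$, with $t_0$ small, consider $x=b-t\nu$. The body $B(x)$ contains a cylinder of fixed radius and height $2t$, so $D(x)\gtrsim_{K,F}t$. Also $\norm v_x\geq\abs{\ip\nu v}/t$ for all $v$. Integrating over $b\in F'$ and $C_{K,F}\,p\leq t\leq t_0$, we get $pA_p(v)\gtrsim_{K,F}\ip\nu v^2$ for all $v$, once $p$ is small. If $a$ is a linear combination of finitely many facet normals, then $pI_f(p)\gtrsim_{K,a}aa^\top$. So $a^\top(pI_f(p))^{-1}a$ stays bounded.

Now fix a unit vector $v$. Then $1/\norm v_x$ is the distance from $x$ to the nearer endpoint of the chord of $K$ through $x$ parallel to $v$. For an endpoint $b\in\partial K$ of such a chord, let $t_p(b)$ be the distance along the chord from $b$ to $K_p$, with $t_p(b)=\infty$ if the chord misses $K_p$. Let $\nu_b$ be the outer unit normal at $b$, which is unique for almost every $b$. Integrating $t^{-2}$ along the chords gives
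\begin{equation}\label{eq:chords}
pA_p(v)\leq\int_{\partial K}\frac p{t_p(b)}\,\abs{\ip{\nu_b}v}\dif b.
\end{equation}
When $t_p(b)$ is finite, the cap of $K$ with normal $\nu_b$ and height $t_p(b)\abs{\ip{\nu_b}v}$ meets $K_p$, so its volume is at least $p$. Thus $p/t_p(b)$ is at most the average area of the sections of this cap parallel to its base. In particular, it is bounded by a constant depending on $K$.

For every chord through the interior, $t_p(b)\to0$ as $p\to0$. The average section area then tends to the $(d-1)$-dimensional volume of the face of $K$ with normal $\nu_b$. This volume is zero unless $\nu_b$ is a facet normal. So if $v$ is orthogonal to all facet normals, dominated convergence in \eqref{eq:chords} gives $pA_p(v)\to0$. When $a$ is outside their span, we can choose such a $v$ with $\ip av\neq0$. Then
\[
a^\top(pI_f(p))^{-1}a\geq\frac{\ip av^2}{p\,v^\top I_f(p)v}\longrightarrow\infty.\tag*{\qed}
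\]

\subsection{The Examples}\label{app:examples}

We use Proposition~\ref{prop:info}(b) and Lemma~\ref{lem:cells}(c). In the last three examples, constants may depend on the density.

\emph{The line.} For symmetric $f$, with $\gamma$ as in the proof of Lemma~\ref{lem:gaps},
\[
I_f(p)=2\int_p^{1/2}\frac{\gamma(q)^2}{q^2}\dif q\asymp p\sum_{j\geq0:\,2^jp\leq1/4}\frac{2^j}{\ell_1(2^jp)^2}.
\]
Thus $\Delta_f(p;1)$ is comparable to the functional $\Delta_f(p)$ of \cite{WG26}.

\emph{Finite Fisher information.} If $f$ has Fisher information matrix $\mathcal I$, then $t^{-2}\HL^2(f_0,f_{tv})\to v^\top\mathcal Iv/8$ as $t\to0$. Proposition~\ref{prop:hellinger} and monotone convergence give $\lim_{p\to0}A_p(v)\asymp v^\top\mathcal Iv$.

\emph{Polytopes.} The facet normals span $\bbR^d$, so the two bounds in Appendix~\ref{app:facets} give $pA_p(v)\asymp\abs v^2$.

\emph{Radial densities.} Let $f\propto(1-\abs x^2)_+^\alpha$ and $t=1-\abs x$. The body $B(x)$ is comparable to a box with side $t$ in the radial direction and $\sqrt t$ in the others. So $D(x)\asymp t^{\alpha+(d+1)/2}$, and $A_p(v)\asymp\abs v^2\int_{t_p}^1t^{\alpha-2}\dif t$ with $t_p=p^{2/(2\alpha+d+1)}$. This gives the stated rates.

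\emph{The planar $\ell_r$ ball, $r\geq2$.} By symmetry, $I_f(p)$ is a multiple of the identity. The multiple is comparable to $\int_{K_p}t^{-2}\dif x$, where $t$ is the distance to the boundary. At arc length $\sigma$ from the nearest coordinate axis, the boundary has curvature of order $\sigma^{r-2}$. There $B(x)$ has height of order $t$ and width of order $t^{1/r}\wedge(t/\sigma^{r-2})^{1/2}$. Hence $K_p$ begins at $t\asymp p^{2/3}(\sigma\vee p^{1/(r+1)})^{(r-2)/3}$, and the multiple is comparable to
\[
p^{-2/3}\int_0^1\big(\sigma\vee p^{1/(r+1)}\big)^{-(r-2)/3}\dif\sigma.
\]
This is of order $p^{-2/3}$ for $r<5$, $p^{-2/3}\log(1/p)$ for $r=5$, and $p^{-(r-1)/(r+1)}$ for $r>5$.

\subsection{The Estimator as a Linear Program}\label{app:lp}

Extend $r_j$ and $\widehat\ell_j$ homogeneously to $u\in\bbR^d$. The hyperplanes $\{u:\ip u{X'_i-X'_l}=0\}$ divide $\bbR^d$ into $n^{O(d)}$ pointed cones, on each of which all the $r_j$ are linear. Subdivide each cone by the $O(J^2)$ hyperplanes on which two of the functions $2^{-i}(r_i-r_{i+1})$ agree. On each resulting cone, every $\widehat\ell_j$ is linear and positive away from the origin. A ratio of linear functions with positive denominator attains its maximum over such a cone on an extreme ray. So $\varphi_j$ is the maximum of $0$ and $n^{O(d)}$ explicit affine functions. Introducing one variable for each $\varphi_j(X_i-\theta)$ turns \eqref{eq:estimator} into a linear program of size $n^{O(d)}$.

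\end{document}
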